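\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\simplex}{\mathcal{D}}
\newcommand{\VMO}{\mathrm{VMO}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Sharp uniqueness criteria for cross-diffusion systems]{Sharp uniqueness criteria for \\ cross-diffusion systems with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The uniqueness of bounded weak solutions is analyzed for volume-filling cross-diffusion systems with a Boltzmann entropy structure and a Lipschitz continuous diffusion matrix. It is proved that two weak solutions cannot separate at a time at which their common value has vanishing mean oscillation and the diffusion matrix is invertible on its range. No additional gradient bound, positivity, or entropy inequality is assumed. In particular, continuous nondegenerate data have only one weak solution for short times. Neither of the two conditions can be dropped. In every space dimension, a smooth nondegenerate system is constructed that has a continuum of weak solutions with the same smooth positive initial datum. As a consequence, for $p,q\ge2$, the bound $\na v\in L^q(0,T;L^p(\Omega))$ is a uniqueness criterion for this class if and only if $2/q+d/p\le 1$.
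\end{abstract}

\maketitle

\section{Introduction}

Cross-diffusion systems with volume filling describe mixtures whose components compete for space, such as gases, cell populations, and deposited thin films. Their entropy structure leads to global bounded weak solutions. Whether these solutions are determined by the initial datum is much less understood. The general results of weak--strong type state that a solution with sufficiently integrable gradient coincides with all weak solutions having the same datum.

In this paper, we show that the relevant quantity is the local oscillation of the solution. Away from degenerate states, weak solutions are unique as long as one of them has vanishing mean oscillation in space. We also show that this property may be lost in finite time, at a single point, and that uniqueness may then fail. Hence, the entropy structure does not imply uniqueness, even for smooth coefficients, smooth positive data, and one space dimension.

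\subsection{Setting}

We consider the volume fractions $u=(u_1,\ldots,u_n)$, solving
\begin{align}
  & \pa_t u = \diver(A(u)\na u)\quad\mbox{in }\Omega_T:=\Omega\times(0,T), \label{1.eq} \\
  & u(0)=u^0\mbox{ in }\Omega,\quad (A(u)\na u)\nu=0\mbox{ on }\pa\Omega\times(0,T), \label{1.bic}
\end{align}
where $\Omega\subset\R^d$, $\nu$ is the outer normal, $A(u)\in\R^{n\times n}$, and the rows of $\na u$ are the $\na u_i$. The values of $u$ lie in the closure of $\simplex=\{u\in(0,1)^n:\sum_{i=1}^nu_i<1\}$. We set $u_0=1-\sum_{i=1}^nu_i$ for states and $z_0=-\sum_{i=1}^nz_i$ for increments $z\in\R^n$, such as gradients and fluxes. The Boltzmann entropy density and its Hessian are
\begin{align*}
  h(u)=\sum_{i=0}^n u_i(\log u_i-1),\qquad z^Th''(u)y=\sum_{i=0}^n\frac{z_iy_i}{u_i}.
\end{align*}
If $A$ is continuous and $h''A$ is uniformly positive definite, a global weak solution exists \cite[Theorem 2]{Jue15}.

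\subsection{State of the art}

The relative entropy method \cite{Daf79} gives weak--strong uniqueness for reaction--diffusion systems \cite{Fis17}, population models \cite{ChJu19}, the Maxwell--Stefan equations \cite{HJT22}, and size-exclusion models \cite{HoBu22}. Our starting point is the general theorem of Heitzinger and J\"ungel \cite{HeJu25} for \eqref{1.eq}--\eqref{1.bic}. There, the strong solution $v$ is strictly positive with $\na v\in L^\infty(\Omega_T)$, the weak solution satisfies the entropy inequality, and the mobility matrix obeys a boundedness and a Lipschitz condition up to $\pa\simplex$, called (H4) and (H5).

The closest result is due to Geltner, Heitzinger, and J\"ungel \cite{GHJ26}. For Lipschitz continuous matrices that are nondegenerate on all of $\overline\simplex$, they dispense with positivity and with the entropy inequality by using the glued entropy of \cite{BRZ22}. They also allow for other entropies, reactions, and partial coercivity. Their strong solutions are required to satisfy $\na v\in L^2(0,T;L^p(\Omega))$ with $p>d$. This condition needs a correction. The Gagliardo--Nirenberg and Young inequalities used there produce the power $2p/(p-d)$ of $\|\na v\|_{L^p(\Omega)}$ instead of its square, so the argument applies to $\na v\in L^q(0,T;L^p(\Omega))$ with $2/q+d/p\le1$ and $p>d$. Our Theorem \ref{thm.non} shows that $q=2$ is not sufficient for any finite $p$.

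For scalar quasilinear equations, uniqueness for bounded uniformly continuous data was obtained by Auscher and Bechtel \cite{AuBe26}, who ask about systems and rougher data. Global strong solutions to Maxwell--Stefan systems with additive friction coefficients are constructed in \cite{Bot26}. On the negative side, Mooney found finite-time singularities for quasilinear parabolic systems in two dimensions \cite{Moo17} and for linear complex equations in dimension $d\ge2$ \cite{Moo21}. The linear case $d=1$ was settled in \cite{AEK26}. Nonuniqueness for cross-diffusion systems with advection is shown in \cite{CJSY26}. We are not aware of an earlier example of nonuniqueness for a smooth nondegenerate system \eqref{1.eq} with smooth data.

\subsection{Key ideas}

Let $u$, $v$ be solutions with the same datum and $w=u-v$. A relative entropy computation yields
\begin{align}\label{1.idea}
  \int_0^\tau\int_\Omega|\na w|^2dxdt\le CI,\quad\mbox{where }
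  I=\int_0^\tau\int_\Omega|w|^2|\na v|^2dxdt.
\end{align}
Instead of estimating $I$ by H\"older's inequality, we use the equation for $v$ once more. If $|v-b|\le\eps$ on a cylinder for some constant $b$, then $|w|^2|\na v|^2$ is controlled by the dissipation of the product of $|w|^2$ and the entropy of $v$ relative to $b$, and all other terms carry a factor $\eps$. This is a parabolic form of the device behind ``uniqueness in the small'' for elliptic equations \cite{LaUr68}. We sum over cylinders of radius comparable to $\sqrt t$ and control the cutoff errors by Hardy's inequality in time. The result is $I\le C\eps^2I$, hence $w=0$.

The smallness of $|v-b|$ need not be assumed. It follows from the small mean oscillation of the datum by an excess decay argument, as in partial regularity theory \cite{BRZ22,GiSt82}. This gives short-time uniqueness, which we continue in time as in \cite{KoSo96}. To admit vanishing components, we use a version of the glued entropy \cite{BRZ22,GHJ26} that is localized in the state space, so that $A$ may degenerate elsewhere.

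The counterexample starts from a self-similar solution that rotates in logarithmic time, as in \cite{Moo21}. The matrix $A$ is defined on the image of the profile, as in \cite{Moo17}. A rapidly rotating component redistributes the dissipation until it is positive everywhere. After the singular time, a second self-similar solution branches off, in the spirit of \cite{JiSv15}.

\subsection{Main results}

Our assumptions are the following.
\begin{itemize}
\item[(A1)] Data: $\Omega\subset\R^d$ ($d\ge1$) is a bounded Lipschitz domain, $T>0$, and $u^0:\Omega\to\overline\simplex$ is measurable.
\item[(A2)] Entropy structure: $A\in C^0(\overline\simplex;\R^{n\times n})$, and $z^Th''(u)A(u)z\ge c_A|z|^2$ for some $c_A>0$ and all $z\in\R^n$, $u\in\simplex$.
\item[(A3)] Regularity: $A$ is Lipschitz continuous on $\overline\simplex$.
\end{itemize}
For positive solutions, (A3) can be weakened to
\begin{itemize}
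\item[(A3)'] $A$ is locally Lipschitz continuous in $\simplex$.
\end{itemize}

\begin{definition}[Weak solution]
A {\em weak solution} to \eqref{1.eq}--\eqref{1.bic} is a function $u:\Omega_T\to\overline\simplex$ with $u\in L^2(0,T;H^1(\Omega))$, $\pa_tu\in L^2(0,T;H^1(\Omega)')$, $u(0)=u^0$, and
\begin{align*}
  \int_0^T\langle\pa_tu,\phi\rangle dt+\int_0^T\int_\Omega A(u)\na u:\na\phi\,dxdt=0
  \quad\mbox{for all }\phi\in L^2(0,T;H^1(\Omega;\R^n)).
\end{align*}
We always take the representative in $C^0([0,T];L^2(\Omega))$.
\end{definition}

\begin{definition}[Regular state]
Let $\Omega_r(x)=\Omega\cap B_r(x)$, and let $f_{x,r}$ be the mean of $f:\Omega\to\overline\simplex$ over this set. We write $f\in\VMO$ if
\begin{align*}
  \lim_{r\to0}\sup_{x\in\Omega}r^{-d}\int_{\Omega_r(x)}|f-f_{x,r}|^2dy=0.
\end{align*}
We call $f$ {\em regular} if $f\in\VMO$ and $\operatorname{ess\,inf}_\Omega|\det A(f)|>0$.
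\end{definition}

Functions in $C^0(\overline\Omega)$ belong to $\VMO$. By (A2), $\det A\neq0$ in $\simplex$, so the determinant condition is weaker than strict positivity.

\begin{theorem}[Uniqueness]\label{thm.main}
Let (A1)--(A3) hold.
\begin{itemize}
\item[(i)] If $u^0$ is regular, there exists $\tau>0$, depending only on $\Omega$, $A$, and $u^0$, such that all weak solutions coincide on $[0,\min\{\tau,T\}]$.
\item[(ii)] If $v$ is a weak solution and $v(t)$ is regular for every $t\in[0,T)$, then $v$ is the only weak solution with datum $v(0)$.
\end{itemize}
\end{theorem}

No uniformity in $t$ is required in (ii). For matrices that are not Lipschitz continuous up to $\pa\simplex$, we use the entropy inequality
\begin{align}\label{1.ei}
  \int_\Omega h(u(t))dx+\int_0^t\int_\Omega D(u,\na u)dxds\le\int_\Omega h(u^0)dx,\quad 0<t<T,
\end{align}
where $D(u,z)=\sum z_i\cdot(A(u)z)_i/u_i$, summed over those $i\in\{0,\ldots,n\}$ with $u_i>0$.

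\begin{theorem}[Positive solutions]\label{thm.pos}
Let (A1), (A2), and (A3)' hold. Let $v$ be a weak solution with $\operatorname{ess\,inf}_{\Omega_T}v_i>0$ for $i=0,\ldots,n$ and $v(t)\in\VMO$ for every $t\in[0,T)$. Then every weak solution $u$ that has the same datum and satisfies \eqref{1.ei} equals $v$.
\end{theorem}

\begin{corollary}[Serrin-type criterion]\label{cor.serrin}
In Theorems \ref{thm.main}(ii) and \ref{thm.pos}, the condition $v(t)\in\VMO$ holds for all $t\in[0,T)$ if
\begin{align}\label{1.serrin}
  \na v\in L^q(0,T;L^p(\Omega)),\quad 2\le p,q\le\infty,\quad\frac2q+\frac dp\le1.
\end{align}
\end{corollary}

This includes the endpoint $q=\infty$, $p=d\ge2$. Theorem \ref{thm.pos} contains \cite[Theorem 1]{HeJu25}, in whose proof the positivity of $v$ is used for $v_0$ as well. Indeed, (H3) of that paper implies (A2), each of (H5) and (H5)' implies (A3)', and (H4) is not needed.

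The next two theorems show that both conditions in the definition of a regular state are needed.

\begin{theorem}[Nonuniqueness for smooth positive data]\label{thm.non}
Let $d\ge1$, $\Omega=(-\pi/2,\pi/2)^d$, and $n=6d+8$. There exist $T>0$, a matrix $A$ satisfying (A2) with $A-I\in C_c^\infty(\simplex;\R^{n\times n})$, and pairwise distinct weak solutions $u^{(\sigma)}$, $\sigma\in[0,1]$, that coincide for $t\le T/2$. They take values in a compact subset of $\simplex$, are smooth in $\overline\Omega\times[0,T]$ except at the point $(0,T/2)$, and satisfy
\begin{align}\label{1.rate}
  |\na u^{(\sigma)}(x,t)|\le\frac{C}{|x|+|t-T/2|^{1/2}}.
\end{align}
\end{theorem}

Since $A=I$ near $\pa\simplex$, this system satisfies Hypotheses (H1)--(H5) of \cite{HeJu25}, and all $u^{(\sigma)}$ satisfy the entropy equality. By \eqref{1.rate}, $\na u^{(\sigma)}\in L^q(0,T;L^p(\Omega))$ whenever $2/q+d/p>1$. Thus, the range \eqref{1.serrin} is optimal in every dimension. Moreover, Theorem \ref{thm.main}(ii) becomes false if a single exceptional time is allowed.

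\begin{theorem}[Nonuniqueness at degenerate states]\label{thm.deg}
Let $d=1$, $\Omega=(-\pi/2,\pi/2)$, and $n=5$. There exist $T>0$, a matrix $A$ satisfying (A2)--(A3), and two distinct weak solutions in $L^\infty(0,T;W^{1,\infty}(\Omega))$ with the same initial datum.
\end{theorem}

For the usual models, Theorem \ref{thm.main} reads as follows (see Section \ref{sec.exam}).

\medskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
Model & Condition on $v(t)$ \\ \hline
Maxwell--Stefan, thin-film solar cell & $\VMO$ \\
Multiphase, tumor growth, modified Busenberg--Travis & $\VMO$, strictly positive \\ \hline
\end{tabular}
\end{center}
\medskip

The matrices in Theorems \ref{thm.non} and \ref{thm.deg} are made for the purpose, and we do not claim that their mobility matrices are symmetric. The examples do not decide whether a particular model, such as the Maxwell--Stefan system, has globally unique weak solutions.

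Section \ref{sec.pre} collects entropy and heat kernel estimates. The uniqueness results are proved in Section \ref{sec.uni}, and the counterexamples are constructed in Section \ref{sec.non}. Sections \ref{sec.exam} and \ref{sec.ext} contain examples and extensions, among them the degenerate systems excluded in \cite{HeJu25}. The entropy estimates are proved in Appendix \ref{sec.app}.

\section{Preliminaries}\label{sec.pre}

We use the following chain rule, which is obtained by mollification in time. If $y\in L^2(0,T;H^1(\Omega;\R^m))$ is bounded, $\pa_ty\in L^2(0,T;H^1(\Omega)')$, $\Phi\in C^2(\R^m)$, and $\phi$ is Lipschitz continuous in $(x,t)$, then
\begin{align}\label{2.chain}
  \int_\Omega\phi\,\Phi(y)dx\Big|_{t_0}^{t_1}
  =\int_{t_0}^{t_1}\int_\Omega\pa_t\phi\,\Phi(y)dxdt+\int_{t_0}^{t_1}\langle\pa_ty,\phi\,\Phi'(y)\rangle dt.
\end{align}

For $x\in\Omega$ and $0<r\le1$, let $\mu_{x,r}$ be the probability measure on $\Omega$ with density proportional to $e^{-|y-x|/r}$, and let $\|\cdot\|_{x,r}$ be the norm of $L^2(\mu_{x,r})$. Since $\Omega$ is a Lipschitz domain, the normalizing constant is comparable to $r^d$. In particular,
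\begin{align}\label{2.theta}
  \|f\|_{x,\theta r}\le C\theta^{-d/2}\|f\|_{x,r}\quad\mbox{for }0<\theta\le1.
\end{align}
For $f\in\VMO$, we have
\begin{align}\label{2.omega}
  \omega_f(r):=\sup_{x\in\Omega}\Big\|f-\int_\Omega f d\mu_{x,r}\Big\|_{x,r}\to0\quad\mbox{as }r\to0.
\end{align}
Indeed, the contribution of $\Omega_{Mr}(x)$ to $\|f-f_{x,Mr}\|^2_{x,r}$ tends to zero uniformly in $x$ for fixed $M$, and the remainder is at most $Ce^{-M/2}$.

In this section and the next, (A1)--(A2) hold, $K\subset\overline\simplex$ is compact, and we are in one of two cases:
\begin{itemize}
\item[(I)] (A3) holds and $\det A\ne0$ on $K$;
\item[(II)] (A3)' holds and $K\subset\simplex$.
\end{itemize}
We set $K_\rho=\{u\in\overline\simplex:\operatorname{dist}(u,K)\le\rho\}$ and $\eta(u|b)=\eta(u)-\eta(b)-\eta'(b)\cdot(u-b)$. The constants $c,C>0$ depend only on $\Omega$, $A$, and $K$.

\begin{lemma}[Entropy estimates]\label{lem.ent}
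There exist $\rho>0$ and $\eta\in C^0(\overline\simplex)$, with $\eta=h$ in case (II), having the following properties.

{\rm (a)} Near $K_{4\rho}$, $\eta$ is the restriction of a smooth function on $\R^n$. On $K_{4\rho}$, $A$ is Lipschitz continuous, $z^T\eta''z\ge c|z|^2$, and $z^T\eta''Az\ge c|z|^2$. For $u\in\overline\simplex$ and $b\in K_{3\rho}$,
\begin{align}\label{2.quad}
  c|u-b|^2\le\eta(u|b)\le C|u-b|^2,\qquad|A(u)-A(b)|\le C|u-b|.
\end{align}

{\rm (b)} Let $u$ be a weak solution, satisfying \eqref{1.ei} in case (II). There is a function $\mathcal P\ge c|\na u|^2$, equal to $\na u:\eta''(u)A(u)\na u$ where $u\in K_{4\rho}$, such that
\begin{align}\label{2.ei}
  \int_\Omega\eta(u(t))dx+\int_0^t\int_\Omega\mathcal P\,dxds\le\int_\Omega\eta(u(0))dx.
\end{align}

{\rm (c)} Let $v$ be a weak solution, with values in $K$ in case (II). For $b\in K_{3\rho}$, $x\in\Omega$, $0<r\le1$, and $0\le t_0\le t\le\min\{T,t_0+2r^2\}$,
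\begin{align}\label{2.loc}
  \|v(t)-b\|_{x,r}^2+\int_{t_0}^t\|\na v\|_{x,r}^2ds\le C\|v(t_0)-b\|_{x,r}^2.
\end{align}
\end{lemma}

The proof is given in Appendix \ref{sec.app}.

Let $\Delta$ be the Neumann Laplacian on $\Omega$ and $k_\zeta$ the kernel of $e^{\zeta\Delta}$. It is known that for every $\vartheta<\pi/2$ and $M>0$, there are $C,\alpha>0$ such that for $|\arg\zeta|\le\vartheta$ and $0<|\zeta|\le M$,
\begin{equation}\label{2.gauss}
\begin{aligned}
  |k_\zeta(x,y)|&\le C|\zeta|^{-d/2}e^{-|x-y|^2/(C|\zeta|)}, \\
  |k_\zeta(x,y)-k_\zeta(x',y)|&\le C|\zeta|^{-d/2}\big(|x-x'|/|\zeta|^{1/2}\big)^{2\alpha}.
\end{aligned}
\end{equation}
See \cite{AuTc01,GySa11} for real $\zeta$ and \cite[Sec.~3.4]{Dav89} for the extension of the first bound to complex $\zeta$. The second bound then extends by writing $e^{\zeta\Delta}=e^{s\Delta}e^{(\zeta-s)\Delta}$ with $s=\frac12\re\zeta$.

\begin{lemma}[Frozen coefficients]\label{lem.lin}
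Let $b\in K_{3\rho}$ and $P_t=e^{tA(b)\Delta}$. Then $P_t$ has a matrix kernel $\Gamma_t(x,y)$ whose entries, as functions of $y$, lie in the domain of $\Delta$. For $0<t\le2$ and uniformly in $b$, $\Gamma_t$ satisfies both bounds in \eqref{2.gauss} with $\zeta=t$, and $t\Delta_y\Gamma_t$ satisfies the first one. Furthermore,
\begin{align}\label{2.approx}
  \|P_tf-f\|_{x,r}\le C\sqrt t\,\|\na f\|_{x,r}\quad\mbox{for }f\in H^1(\Omega;\R^n),\ 0<t\le r^2.
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.ent}(a), the eigenvalues of all matrices $A(b)$ lie in a compact subset of $\{\re\lambda>0\}$. With a fixed contour around this set in the same half-plane, we have
\begin{align*}
  \Gamma_t(x,y)=\frac1{2\pi\ii}\oint k_{t\lambda}(x,y)(\lambda-A(b))^{-1}d\lambda,
\end{align*}
as one checks on the eigenfunctions of $\Delta$. The kernel bounds follow from \eqref{2.gauss} and from Cauchy's estimate for $\Delta_yk_\zeta=\pa_\zeta k_\zeta$.

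The function $g=P_tf-f$ solves $\pa_tg=A(b)\Delta(g+f)$ weakly, with $g(0)=0$. The test function $e^{-|y-x|/r}\eta''(b)g$ and Young's inequality give
\begin{align*}
  \frac d{dt}\int_\Omega g^T\eta''(b)g\,d\mu_{x,r}\le C\|\na f\|_{x,r}^2+Cr^{-2}\|g\|_{x,r}^2.
\end{align*}
Gronwall's lemma yields \eqref{2.approx}.
\end{proof}

\section{Proof of Theorems \ref{thm.main} and \ref{thm.pos}}\label{sec.uni}

We begin with \eqref{1.idea}. For entropies that are smooth on all of $\overline\simplex$, this estimate is contained in \cite{GHJ26}.

\begin{lemma}[Relative entropy inequality]\label{lem.rei}
Let $u$ be as in Lemma \ref{lem.ent}(b), and let $v$ be a weak solution with $v(0)=u(0)$ and with values in $K_{3\rho}$ for $t\le\tau$. Then $w=u-v$ satisfies, for $t\le\tau$,
\begin{align*}
  \int_\Omega|w(t)|^2dx+\int_0^t\int_\Omega|\na w|^2dxds\le C\int_0^t\int_\Omega|w|^2|\na v|^2dxds.
\end{align*}
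\end{lemma}

\begin{proof}
Set $S=\eta''$. We apply \eqref{2.chain} to $\Phi(u,v)=\eta(v)+\eta'(v)\cdot(u-v)$ and subtract the result from \eqref{2.ei}:
\begin{align*}
  &\int_\Omega\eta(u(t)|v(t))dx+\int_0^t\int_\Omega R\,dxds\le0,\quad\mbox{where} \\
  &R=\mathcal P-A(u)\na u:S(v)\na v-A(v)\na v:\na(S(v)w).
\end{align*}
By \eqref{2.quad}, it suffices to show that $R\ge c|\na w|^2-C|w|^2|\na v|^2$.

Where $|w|>\rho$, this follows from $R\ge c|\na u|^2-C|\na u||\na v|-C|\na v|^2$ and Young's inequality. Where $|w|\le\rho$, the segment from $v$ to $u$ lies in $K_{4\rho}$. We introduce
\begin{align}
  X&=S(u)\na u-S(v)\na v=S(u)\na w+(S(u)-S(v))\na v,\nonumber \\
  Y&=A(u)\na u-A(v)\na v=A(u)\na w+(A(u)-A(v))\na v.\label{3.Y}
\end{align}
Then $R=X:Y+(X-\na(S(v)w)):A(v)\na v$ and
\begin{align*}
  X-\na(S(v)w)=(S(u)-S(v))\na w+\big(S(u)-S(v)-\eta'''(v)w\big)\na v.
\end{align*}
Taylor's formula gives $R\ge c|\na w|^2-C|w||\na v||\na w|-C|w|^2|\na v|^2$, and we conclude again by Young's inequality.
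\end{proof}

Next, we show that small mean oscillation improves in time. Let $v$ be as in Lemma \ref{lem.ent}(c). For fixed $x_0\in\Omega$, we abbreviate
\begin{align*}
  \|\cdot\|_r=\|\cdot\|_{x_0,r},\quad m(t,r)=\int_\Omega v(t)d\mu_{x_0,r}\in\overline\simplex,\quad E(t,r)=\|v(t)-m(t,r)\|_r.
\end{align*}

\begin{lemma}[Decay of the oscillation]\label{lem.dec}
There exist $\theta\in(0,1/4]$ and $\eps_0>0$, depending only on $\Omega$, $A$, $K$, such that the conditions $r\le1$, $t_0+r^2\le T$, $m(t_0,r)\in K_{2\rho}$, and $E(t_0,r)\le\eps_0$ imply
\begin{align*}
  E(t_0+r^2,\theta r)\le\tfrac12E(t_0,r),\qquad|m(t_0+r^2,\theta r)-m(t_0,r)|\le CE(t_0,r).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $t_0=0$. Set $b=m(0,r)$, $E=E(0,r)$, and $g=v-b$. The numbers $\theta,\delta\in(0,1/4]$ are chosen at the end, and until then $C$ does not depend on them. By \eqref{2.loc} and \eqref{2.theta},
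\begin{align}\label{3.g}
  \sup_{t\le r^2}\|g(t)\|_r^2+\int_0^{r^2}\|\na g\|_r^2dt\le CE^2,\qquad
  \sup_{t\le r^2}|m(t,\theta r)-b|\le C\theta^{-d/2}E.
\end{align}
This gives the second assertion once $\theta$ is fixed. It also provides a time $s\in((1-\theta^2)r^2,r^2)$ with $\|\na g(s)\|_r\le CE/(\theta r)$. With $\sigma=\delta^2r^2$ and $P_t$ from Lemma \ref{lem.lin}, we split $g(s)=g_1+g_2+g_3$, where
\begin{align*}
  g_1=g(s)-P_\sigma g(s),\quad g_2=P_{\sigma+s}g(0),\quad g_3=P_\sigma g(s)-P_{\sigma+s}g(0).
\end{align*}
Estimates \eqref{2.theta} and \eqref{2.approx} show that $\|g_1\|_{\theta r}\le C\theta^{-d/2-1}\delta E$.

Since $\sigma+s\in[r^2/2,2r^2]$, the geometric mean of the two kernel bounds yields
\begin{align*}
  |\Gamma_{\sigma+s}(x,y)-\Gamma_{\sigma+s}(x_0,y)|
  \le Cr^{-d}\Big(\frac{|x-x_0|}r\Big)^\alpha e^{|x-x_0|/r}e^{-|y-x_0|/r}.
\end{align*}
Hence $|g_2(x)-g_2(x_0)|\le C(|x-x_0|/r)^\alpha e^{|x-x_0|/r}E$. As $\theta\le1/4$, it follows that $\|g_2-g_2(x_0)\|_{\theta r}\le C\theta^\alpha E$.

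For the last term, Duhamel's formula reads
\begin{align*}
  g_3(x)=-\sum_{k=1}^d\int_0^s\int_\Omega\pa_{y_k}\Gamma_{\sigma+s-t}(x,y)\big(A(v)-A(b)\big)\pa_{y_k}g\,dydt,
\end{align*}
and $|A(v)-A(b)|\le C|g|$. Let $\psi$ be an entry of $\Gamma_{\sigma+s-t}(x,\cdot)$. By Lemma \ref{lem.lin},
\begin{align*}
  |\psi(y)|+r^2|\Delta\psi(y)|\le C(\delta)r^{-d}e^{|x-x_0|/r}e^{-|y-x_0|/r}.
\end{align*}
For $a\in H^1(\Omega)\cap L^\infty(\Omega)$, testing $\Delta\psi$ with $a^2\psi$ gives
\begin{align*}
  \int_\Omega a^2|\na\psi|^2dy\le4\int_\Omega\psi^2|\na a|^2dy+2\int_\Omega a^2|\psi\Delta\psi|dy.
\end{align*}
We take $a=|g|e^{|y-x_0|/(2r)}$ and use the Cauchy--Schwarz inequality:
\begin{align*}
  \int_\Omega|g||\na g||\na\psi|dy&\le Cr^{d/2}\|\na g\|_r\Big(\int_\Omega a^2|\na\psi|^2dy\Big)^{1/2} \\
  &\le C(\delta)e^{|x-x_0|/r}\big(\|\na g\|_r^2+r^{-2}\|g\|_r^2\big).
\end{align*}
By \eqref{3.g}, $|g_3(x)|\le C(\delta)e^{|x-x_0|/r}E^2$, and so $\|g_3\|_{\theta r}\le C(\delta)E^2$.

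If $C\theta^{-d/2}\eps_0\le\rho$, then $m(s,\theta r)\in K_{3\rho}$. We can then apply \eqref{2.loc} at the scale $\theta r$ on the interval $[s,r^2]$:
\begin{align*}
  E(r^2,\theta r)\le CE(s,\theta r)\le C\big(\theta^\alpha+\theta^{-d/2-1}\delta+C(\delta)\eps_0\big)E.
\end{align*}
We choose first $\theta$, then $\delta$, and finally $\eps_0$ sufficiently small.
\end{proof}

\begin{lemma}[Pointwise bound]\label{lem.osc}
Let $v$ be as in Lemma \ref{lem.ent}(c), and let $u^0=v(0)\in\VMO$ take values in $K$. For every $\eps\in(0,\rho]$, there exists $R_0\in(0,1]$, depending only on $\eps$, $\Omega$, $A$, $K$, and $u^0$, with the following property. For $x\in\Omega$ and $R\le\min\{R_0,\sqrt T\}$, there is $b\in K_\rho$ such that
\begin{align*}
  |v-b|\le\eps\quad\mbox{a.e.\ in }\Omega_{2R}(x)\times(R^2/16,R^2).
\end{align*}
\end{lemma}

\begin{proof}
Set $b=\int_\Omega u^0d\mu_{x,R}$ and $\omega=\omega_{u^0}(R)$. Then $\operatorname{dist}(b,K)\le\omega$, and by \eqref{2.omega}, $\omega$ is as small as we wish if $R_0$ is small. Let $t\in(R^2/16,R^2)$, and let $x_0\in\Omega_{2R}(x)$ be a Lebesgue point of $v(t)$. We define
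\begin{align*}
  r_k=\theta^k\sqrt{(1-\theta^2)t},\qquad t_k=\sum_{j=0}^{k-1}r_j^2,\qquad k\ge0,
\end{align*}
so that $R/8\le r_0\le R$ and $0\le t-t_k\le2r_k^2$. Since $\mu_{x_0,r_0}\le C\mu_{x,R}$, we have $E(0,r_0)+|m(0,r_0)-b|\le C\omega$. For small $\omega$, Lemma \ref{lem.dec} applies inductively and shows that
\begin{align*}
  E(t_k,r_k)\le C2^{-k}\omega,\qquad|m(t_k,r_k)-b|\le C\omega\sum_{j=0}^k2^{-j}.
\end{align*}
In particular, the means stay in $K_{2\rho}$. By \eqref{2.loc} on $[t_k,t]$, we obtain $|m(t,r_k)-b|\le C\omega$ for all $k$. The limit $k\to\infty$ gives $|v(x_0,t)-b|\le C\omega\le\eps$.
\end{proof}

\begin{lemma}[Short-time uniqueness]\label{lem.short}
Let $u$ and $v$ be as in Lemma \ref{lem.ent}(b) and (c), respectively, with a common datum $u^0\in\VMO$ taking values in $K$. Then $u=v$ on $[0,\min\{R_0^2,T\}]$, where $R_0>0$ depends only on $\Omega$, $A$, $K$, and $u^0$.
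\end{lemma}

\begin{proof}
Let $\eps\in(0,\rho]$, take $R_0$ from Lemma \ref{lem.osc}, and set $\tau=\min\{R_0^2,T\}$. For $R=2^{-j}\sqrt\tau$, $j\ge0$, and for $x$ in a maximal $R$-separated subset of $\Omega$, consider
\begin{align*}
  Q'=\Omega_R(x)\times(R^2/4,R^2),\qquad Q=\Omega_{2R}(x)\times(R^2/16,R^2).
\end{align*}
The sets $Q'$ cover $\Omega_\tau=\Omega\times(0,\tau)$ up to a null set, and the overlap of the sets $Q$ is bounded in terms of $d$. On each $Q$, we have $|v-b|\le\eps$ for some $b\in K_\rho$. In particular, $v\in K_{2\rho}$ in $\Omega_\tau$, and Lemma \ref{lem.rei} is available.

Let $w=u-v$. With $Y$ from \eqref{3.Y}, we have $\pa_tw=\diver Y$ with no-flux conditions, and by \eqref{2.quad},
\begin{align}\label{3.Yest}
  |Y|\le C(|\na w|+|w||\na v|).
\end{align}
Fix $Q$. Let $0\le\zeta\le1$ be a smooth function that equals one on $Q'$, vanishes outside $B_{2R}(x)$ and for $t\le R^2/16$, and satisfies $|\na\zeta|^2+|\pa_t\zeta|\le CR^{-2}$. We apply \eqref{2.chain} on $(R^2/16,R^2)$ with $\phi=\zeta^2$ and $\Phi(w,v)=|w|^2\eta(v|b)\ge0$:
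\begin{align*}
  0\le\int_Q\Big(&\pa_t(\zeta^2)|w|^2\eta(v|b)-2Y:\na\big(\zeta^2\eta(v|b)w\big) \\
  &-A(v)\na v:\na\big(\zeta^2|w|^2(\eta'(v)-\eta'(b))\big)\Big)dxdt.
\end{align*}
When the last gradient falls on $\eta'(v)$, we obtain a term that is at most $-c\zeta^2|w|^2|\na v|^2$. In all other terms, we use $\eta(v|b)\le C\eps^2$, $|\eta'(v)-\eta'(b)|\le C\eps$, and $|\na\eta(v|b)|\le C\eps|\na v|$. With $G=|\na w|+|Y|+|w|/R$, this leads to
\begin{align*}
  \int_Q\zeta^2|w|^2|\na v|^2dxdt\le C\int_Q\big(\eps\zeta|w||\na v|G+\eps^2G^2\big)dxdt.
\end{align*}
We apply Young's inequality, note that $R^{-2}\le1/t$ on $Q$, and sum over all cylinders:
\begin{align}\label{3.I}
  I:=\int_{\Omega_\tau}|w|^2|\na v|^2dxdt\le C\eps^2\int_{\Omega_\tau}\Big(|\na w|^2+|Y|^2+\frac{|w|^2}t\Big)dxdt.
\end{align}
Since $w(0)=0$, we have $\int_\Omega|w(t)|^2dx=-\int_0^t\int_\Omega Y(s):\na w(t)dxds$ for a.e.\ $t$. Hardy's inequality therefore gives
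\begin{align*}
  \int_{\Omega_\tau}\frac{|w|^2}tdxdt&\le\int_0^\tau\|\na w(t)\|_{L^2(\Omega)}\frac1t\int_0^t\|Y(s)\|_{L^2(\Omega)}dsdt \\
  &\le2\|\na w\|_{L^2(\Omega_\tau)}\|Y\|_{L^2(\Omega_\tau)}.
\end{align*}
Together with \eqref{3.Yest} and Lemma \ref{lem.rei}, inequality \eqref{3.I} becomes $I\le C\eps^2I$, where $C$ does not depend on $\eps$ or $\tau$. The integral $I$ is finite, because $w$ is bounded. Choosing $C\eps^2<1$, we find that $I=0$, and Lemma \ref{lem.rei} yields $w=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.pos}]
Theorem \ref{thm.main}(i) is Lemma \ref{lem.short} in case (I), with $K$ the essential range of $u^0$. For (ii), let $u$ be another weak solution, and let $t_*$ be the largest time such that $u=v$ on $[0,t_*]$. It exists by continuity in $L^2(\Omega)$. If $t_*<T$, part (i) with the regular datum $v(t_*)$ contradicts maximality.

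For Theorem \ref{thm.pos}, we argue in the same way in case (II), with $K$ the essential range of $v$. By \eqref{2.chain}, $v$ satisfies \eqref{1.ei} with equality. As $u=v$ on $[0,t_*]$, the function $u$ satisfies \eqref{1.ei} also with initial time $t_*$. Thus, Lemma \ref{lem.short} applies at $t_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.serrin}]
In a Lipschitz domain, the Poincar\'e inequality
\begin{align*}
  \int_{\Omega_r(x)}|f-f_{x,r}|^2dy\le Cr^2\int_{\Omega_{Cr}(x)}|\na f|^2dy
\end{align*}
holds for small $r$. If $q=\infty$, then $p\ge d$, and $v(t)\in W^{1,p}(\Omega)$ for every $t$ by weak compactness. The Poincar\'e and H\"older inequalities show that $v(t)\in\VMO$.

Let $q<\infty$. Let $\zeta$ be a cutoff function for $B_r(x)$ in $B_{2r}(x)$, let $m(s)$ be the mean of $v(s)$ with weight $\zeta^2$, and set $V(s)=\int_\Omega\zeta^2|v(s)-m(s)|^2dy$. Then $V'=2\langle\pa_tv,\zeta^2(v-m)\rangle$, and hence $r^{-2}V+|V'|\le C\int_{\Omega_{Cr}(x)}|\na v|^2dy$. We infer that
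\begin{align*}
  V(t)\le\int_t^{t+r^2}(r^{-2}V+|V'|)ds\le Cr^{d+2(1-2/q-d/p)}\|\na v\|^2_{L^q(t,t+r^2;L^p(\Omega))}.
\end{align*}
The right-hand side is $o(r^d)$, uniformly in $x$.
\end{proof}

\section{Proof of Theorems \ref{thm.non} and \ref{thm.deg}}\label{sec.non}

We identify $\C$ with $\R^2$. Two elementary devices will be used.

\emph{Functions without zeros.} Let $f$ be smooth, radial, integrable, and positive in $B_1$. It can be changed on a compact subset of $B_1$ into a smooth radial complex function with integral zero and without zeros in $B_1$. To see this, subtract a radial bump to make the integral zero. Then add $\ii f_1$, where $f_1\in C_c^\infty(B_1)$ is real, radial, has integral zero, and equals one on the support of the bump.

\emph{Components that record position and time.} On $\Omega=(-\pi/2,\pi/2)^d$, the functions
\begin{align}\label{4.y}
  y_0=e^{-4t}\cos2x_1,\qquad y_k=e^{-t}\sin x_k,\quad k=1,\ldots,d,
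\end{align}
solve the heat equation with Neumann conditions. Since $e^{-2t}=y_1^2+(y_1^4+y_0)^{1/2}$ and $y_1^4+y_0=e^{-4t}\cos^4x_1$, the map $y$ is injective on $\overline\Omega\times\R$ and a diffeomorphism from $\Omega\times\R$ onto an open subset of $\R^{d+1}$. Thus, every function in $C_c^\infty(\Omega\times\R)$ is a $C_c^\infty(\R^{d+1})$ function of $y$. As $\na y_1,\ldots,\na y_d$ form a basis, every matrix field $f\in C_c^\infty(\Omega\times\R;\R^{N\times d})$ can be written as $f=\hat f(y)\na y$ with $\hat f\in C_c^\infty$.

\subsection{Formation of a singularity}

\begin{lemma}\label{lem.sing}
Let $N=5d+5$. There exist a uniformly positive definite matrix $A^*$ with $A^*-I\in C_c^\infty(\R^N;\R^{N\times N})$, a number $L\ge1$, and a bounded smooth solution $W:\R^{d+1}\setminus\{0\}\to\R^N$ to $\pa_tW=\diver(A^*(W)\na W)$ such that:
\begin{itemize}
\item[(a)] $|\na W|\le C/(|x|+|t|^{1/2})$.
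\item[(b)] Outside $\{t<0,\,|x|<L\sqrt{-t}\}$, $W$ is odd in $x$ and $A^*(W)\na W=\na W$.
\item[(c)] For $t>0$, the first $d$ components $W^0$ of $W$ are the heat flow of $x/|x|$ in $\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: The far field.} For $k=0,1$, let $a=(1-\ii k)/2$ and
\begin{align*}
  \Psi_k(x,t)=\frac x{\Gamma(a)}\int_0^\infty s^{a-1}(1-4st)_+^{d/2-a}e^{-s|x|^2}ds,
\end{align*}
where $\Gamma$ is Euler's function and the integrand is zero for $4st\ge1$. This function is continuous for $x\ne0$, and $\Psi_k(x,0)=x|x|^{-1+\ii k}$. For $t>0$, it is the heat flow of this datum. Indeed, the heat flow of $xe^{-\lambda|x|^2}$ is $x(1+4\lambda t)^{-d/2-1}e^{-s|x|^2}$ with $s=\lambda/(1+4\lambda t)$, and we substitute $s$ for $\lambda$. In particular, $|\Psi_k|\le1$ for $t\ge0$. For $t<0$ and $x\neq0$,
\begin{align*}
  (\pa_t-\Delta)\Psi_k=\frac{4x}{\Gamma(a)}\int_0^\infty\pa_s\big(s^{a+1}(1-4st)^{d/2-a}e^{-s|x|^2}\big)ds=0.
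\end{align*}
Thus, $\Psi_k$ solves the heat equation in $\{x\neq0\}$ in the sense of distributions and is smooth there. By scaling, $\Psi_k=x|x|^{-1+\ii k}g_k(t/|x|^2)$ with $g_k$ smooth and $g_k(0)=1$. The heat equation gives $g_k'(0)=-2a(d-2a)$, so that $\re g_1'(0)=-d$.

For $t<0$, set $\xi=x/\sqrt{-t}$, $r=|\xi|$, $\omega=\xi/r$, and $\vartheta=\frac12\log(-t)$. Then
\begin{align*}
  \Psi_k=e^{\ii k\vartheta}V_k(\xi),\qquad V_k=\phi_k(r)\omega,\qquad\phi_k(r)=r^{\ii k}g_k(-r^{-2}),
\end{align*}
and we can fix $L_0\ge1$ such that
\begin{align}\label{4.far}
  \phi_0>0,\quad|\phi_1|>1,\quad|\phi_1|'<0\quad\mbox{for }r\ge L_0.
\end{align}
Moreover, $|\phi_1|\to1$ as $r\to\infty$. We set $L=L_0+1$.

\emph{Step 2: A profile with positive dissipation.} A function $e^{\ii k\vartheta}U(\xi)$ with frequency $k\in\mathbb Z$ has the time derivative $\diver_x((-t)^{-1/2}e^{\ii k\vartheta}F(\xi))$ if $\diver F=\frac12(\xi\cdot\na U-\ii kU)$. For any smooth vector or matrix field $\mathsf w$, this relation is satisfied by
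\begin{align}\label{4.pot}
  U=\diver\mathsf w,\qquad F=\tfrac12\big(U\otimes\xi-(d+\ii k)\mathsf w\big).
\end{align}
We stack several such pairs, those with frequency zero being real, and denote the result again by $(U,F)$. The aim is to make the $d\times d$ matrix $M=\re((\na\overline U)^TF)$ positive definite everywhere. Note that $M$ is the sum of the contributions of the pairs. For the first four pairs, it has the form
\begin{align*}
  M=M_r(r)\,\omega\otimes\omega+M_\tau(r)(I-\omega\otimes\omega),
\end{align*}
where $M_\tau$ plays no role if $d=1$.

(1) For $k=0,1$, take $\mathsf w=\chi(r)(V_k\otimes\xi-2\na V_k)/(d+\ii k)$, where the cutoff $\chi$ vanishes near $0$ and equals one for $r\ge L_0$. For $r\ge L_0$, formula \eqref{4.pot} gives $U=V_k$ and $F=\na V_k$. Hence $M=0$ near the origin, and by \eqref{4.far}, $M_r,M_\tau>0$ for $r\ge L_0$. All further fields $\mathsf w$ will vanish for $r\ge L$.

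(2) Add the pair with $k=0$ and $\mathsf w=\Lambda\gamma I$, where $\gamma=\exp(-1/(L^2-r^2))$ for $r<L$. It contributes $-\frac d2\Lambda^2\gamma\gamma'/r$ to $M_\tau$, which is positive on $[0,L)$, and $\frac12\Lambda^2\gamma''(r\gamma'-d\gamma)$ to $M_r$, which is positive near $0$. For large $\Lambda$, we now have $M_\tau>0$ everywhere, and $M_r>0$ near $0$ and for $r\ge L$.

(3) Add a pair with $k=0$ and $\mathsf w=g(r)\omega$, where $0\ne g\in C_c^\infty(0,L)$. It is scalar and radial, so it changes only $M_r$. It satisfies $\int\na U\cdot Fd\xi=\frac d4\int U^2d\xi>0$. Multiplying $g$ by a large constant, we achieve $\int_0^Lr^{d-1}M_rdr>0$.

(4) The function $r^{d-1}M_r$ is positive near both ends of $(0,L)$ and has positive integral. So there is a positive smooth function on $(0,L)$ with the same integral that agrees with it near both ends. In other words, $r^{d-1}M_r+j'>0$ in $(0,L)$ for some $j\in C_c^\infty(0,L)$. Let $\chi_1\in C_c^\infty(0,L)$ be real and equal to one on the support of $j$, and set $g=\chi_1e^{-\ii\Theta}$ with $\Theta'=2r^{d-1}j$. Add the pair with a large frequency $k$ and $\mathsf w=k^{-1/2}r^{1-d}g(r)\omega$. Here $U=k^{-1/2}r^{1-d}g'$, and the contribution to $r^{d-1}M_r$ equals
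\begin{align*}
  \tfrac12\operatorname{Im}\big(g\,(r^{1-d}\bar g')'\big)+O(1/k)=\tfrac12\big(r^{1-d}\chi_1^2\Theta'\big)'+O(1/k)=j'+O(1/k).
\end{align*}
The error is supported in the support of $\chi_1$. For large $k$, the matrix $M$ is therefore positive definite on $\R^d$.

(5) Let $\beta$ be a smooth radial complex function with integral zero that has no zeros in $B_L$ and vanishes outside. Add $U=\eps\beta$ with frequency one and $U=\eps|\beta|^2\xi$ with frequency zero. They arise from $\mathsf w=\eps\xi\int_0^1\beta(s\xi)s^{d-1}ds$ and $\mathsf w=-\eps I\int_r^\infty s|\beta(s)|^2ds$, which vanish for $r\ge L$. For small $\eps>0$, $M$ remains positive definite.

The final profile has $3d+d+1+2+(2+d)=N$ real components. It satisfies
\begin{align}\label{4.M}
  (\na U\zeta)\cdot(F\zeta)>0\ \mbox{ for }0\ne\zeta\in\R^d,\qquad F=\na U\ \mbox{ for }r\ge L.
\end{align}
Let $\mathcal R_\vartheta$ be the rotation of $\R^N$ that multiplies the components of frequency $k$ by $e^{\ii k\vartheta}$. We define
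\begin{align*}
  W=\mathcal R_\vartheta U(\xi)\ \mbox{ for }t<0,\qquad W=(\Psi_0,\Psi_1,0)\ \mbox{ for }t\ge0.
\end{align*}
The second formula also holds for $t<0$, $r\ge L$, so $W$ is smooth away from the origin. The relation $W(\lambda x,\lambda^2t)=\mathcal R_{\log\lambda}W(x,t)$ shows that $W$ is bounded and satisfies (a).

\emph{Step 3: The diffusion matrix.} The map $\Phi(\vartheta,\xi)=\mathcal R_\vartheta U(\xi)$ is an injective immersion of $(\R/2\pi\mathbb Z)\times\R^d$. Indeed, the component $\eps e^{\ii\vartheta}\beta$ is nonzero exactly for $r<L$. In this region, its modulus and the component $\eps|\beta|^2\xi$ determine $\xi$, and then $\vartheta$, smoothly. For $r>L_0$, by \eqref{4.far}, the components $\phi_0\omega$ and $e^{\ii\vartheta}\phi_1\omega$ determine $r$, $\omega$, and $\vartheta$ smoothly.

The closed set $\Sigma=\{(W^0,W^1,0):W^0\in\R^d,\,W^1\in\C^d,\,|W^1|\le1\}$ contains the values of $W$ for $t\ge0$. The map $\Phi$ avoids $\Sigma$ and approaches it as $r\to\infty$. Hence $\Phi$ is a proper embedding into $\R^N\setminus\Sigma$.

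By \eqref{4.M}, $G=\na U$ has rank $d$. Let $G^+=(G^TG)^{-1}G^T$, let $0\le\chi_2\in C_c^\infty(\R^d)$ equal one on $B_L$, and set
\begin{align*}
  \hat A=I+(F-G)G^++\Lambda'\chi_2(I-GG^+).
\end{align*}
Then $\hat AG=F$, and $\hat A-I$ has compact support. For $z=G\zeta+z'$ with $G^Tz'=0$,
\begin{align*}
  z\cdot\hat Az=G\zeta\cdot F\zeta+z'\cdot(F-G)\zeta+(1+\Lambda'\chi_2)|z'|^2.
\end{align*}
By \eqref{4.M}, $\hat A$ is uniformly positive definite for large $\Lambda'$. We define $A^*=\mathcal R_\vartheta\hat A(\xi)\mathcal R_\vartheta^T$ at $\Phi(\vartheta,\xi)$. We extend it to a tubular neighborhood in $\R^N\setminus\Sigma$ by the retraction, and take a convex combination with $I$, using a compactly supported cutoff that does not change the values on the image of $\Phi$. Then $A^*=I$ on $\Sigma$, and $A^*(W)\na W=(-t)^{-1/2}\mathcal R_\vartheta F$ for $t<0$. This proves the equation and (b). Property (c) holds by construction.
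\end{proof}

\subsection{Proof of Theorem \ref{thm.non}}

\emph{Step 1: The branching component.} Let
\begin{align*}
  Q_0(\xi)=\int_0^1(1-s)^{d/2-1}s^{-d/2}e^{-|\xi|^2/(4s)}ds>0.
\end{align*}
Up to a constant, $Q_0(x/\sqrt t)$ is the heat potential of the source $t^{d/2-1}\delta_0(x)$, so it solves the heat equation for $x\neq0$. Choose a radial Schwartz function $Q:\R^d\to\C$ without zeros such that $Q=Q_0$ for $|\xi|\ge1$ and $\int Qd\xi=0$. The radial function $-\Delta Q-\frac12\xi\cdot\na Q$ is supported in $\overline B_1$ and has the integral $\frac d2\int Qd\xi=0$. It therefore equals $\diver H$ for a smooth row vector field $H$ supported in $\overline B_1$. For $t>0$, set
\begin{align*}
  Z(x,t)=Q\Big(\frac x{\sqrt t}\Big)+R(x,t),\qquad R(x,t)=\sum_{0\ne m\in\mathbb Z^d}Q\Big(\frac{x+\pi m}{\sqrt t}\Big),
\end{align*}
and let $Z=R=0$ for $t\le0$. Then $R$ is smooth on $\overline\Omega\times\R$. We fix $t_1>0$ such that $L\sqrt{2t_1}\le1/2$ and $|R|\le\frac12\min_{\overline B_1}|Q|$ for $t\le2t_1$.

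On $\overline\Omega\times[-t_1,t_1]$, the function $Z$ is bounded, smooth away from the origin, and satisfies the bound in Lemma \ref{lem.sing}(a). It is even and $\pi$-periodic in each $x_k$, so it satisfies the Neumann condition. For $0<t\le t_1$, it solves
\begin{align}\label{4.Z}
  \pa_tZ=\diver\big(\na Z+t^{-1/2}H(x/\sqrt t)\big)\quad\mbox{in }\Omega.
\end{align}

\emph{Step 2: An autonomous system in $\Omega$.} Let $\zeta\in C_c^\infty(\Omega)$ be radial and equal to one on $B_1$. Let $\zeta_0\in C_c^\infty(B_1\times(-2t_1,2t_1);[0,1])$ equal one on $B_{1/2}\times[-t_1,t_1]$. By Lemma \ref{lem.sing}(b), the function $\widetilde W=\zeta W$ solves, for $|t|\le t_1$,
\begin{align*}
  \pa_t\widetilde W=\diver\Big(\big(I+\zeta_0(A^*(\widetilde W)-I)\big)\na\widetilde W\Big)-2\na W\na\zeta-W\Delta\zeta.
\end{align*}
The source term is smooth, compactly supported in $\Omega$, and odd in $x$, so its integral over $\Omega$ is zero. Hence, for $|t|\le t_1$, it is the divergence of a field in $C_c^\infty(\Omega\times\R)$. We write this field as $\hat f(y)\na y$, and we write $\zeta_0=\hat\zeta_0(y)$.

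For $t>0$, we have $W^0=P(x/\sqrt t)$, where $P$ is the gradient of the convolution of $|\cdot|$ with a Gaussian. This convolution has a positive definite Hessian, so $P$ is a diffeomorphism from $\R^d$ onto an open set. Regarding $(y,W,Z)\in\R^{d+1}\times\R^N\times\C$ as independent variables, we define
\begin{align*}
  B(y,W,Z)=\hat\zeta_0(y)\frac Z{Q(\xi)+R(x,t)}\big(H(\xi)P'(\xi)^{-1},\,0\big)\in\C^{1\times N},
\end{align*}
where $\xi=P^{-1}(W^0)$ and $(x,t)$ is determined by $y$. We set $B=0$ if $W^0\notin P(\overline B_1)$ or $\hat\zeta_0(y)=0$. By the choice of $t_1$, $B$ is smooth.

Let $X^{(\sigma)}=(y,\widetilde W,\sigma Z)$ for $\sigma\in[0,1]$. Then $B(X^{(\sigma)})\na\widetilde W$ equals $\sigma t^{-1/2}H(x/\sqrt t)$ for $t>0$ and vanishes for $t<0$. In view of \eqref{4.Z}, all $X^{(\sigma)}$ solve $\pa_tX=\diver(\mathcal A(X)\na X)$ with no-flux conditions for $0<|t|\le t_1$, where
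\begin{align*}
  \mathcal A=\begin{pmatrix}I&0&0\\ \hat f(y)&I+\hat\zeta_0(y)(A^*(W)-I)&0\\0&B(y,W,Z)&I\end{pmatrix}.
\end{align*}
The functions $X^{(\sigma)}$ are continuous in time with values in $L^2(\Omega)$, and $|\na X^{(\sigma)}|\le C/(|x|+|t|^{1/2})$ is square integrable. Thus, they are weak solutions on $(-t_1,t_1)$. They coincide for $t\le0$ and are pairwise distinct. The number of components is $(d+1)+N+2=6d+8$.

\emph{Step 3: The entropy structure.} We replace $\mathcal A$ by $I+\psi(\mathcal A-I)$, where $\psi\in C_c^\infty(\R^n;[0,1])$ equals one on the ranges of all $X^{(\sigma)}$. The diagonal blocks are uniformly positive definite. Conjugation with $D_\kappa=\operatorname{diag}(I,\kappa I,\kappa^2I)$ multiplies the off-diagonal blocks by $\kappa$. We fix $\kappa>0$ so small that $D_\kappa\mathcal AD_\kappa^{-1}$ is uniformly positive definite.

Let $u^*\in\simplex$ and $\mathcal T=h''(u^*)^{-1/2}D_\kappa$. We change variables by
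\begin{align*}
  u=u^*+\eps\mathcal TX,\qquad A(u)=\mathcal T\mathcal A(X)\mathcal T^{-1}.
\end{align*}
Then $A$ is bounded and $h''(u^*)A(u)$ is positive definite, both uniformly in $\eps$. Moreover, $A=I$ outside a ball of radius $C\eps$ around $u^*$. By the continuity of $h''$ at $u^*$, (A2) holds for small $\eps$, and the solutions take values in a compact subset of $\simplex$. A shift in time, with $T=2t_1$, finishes the proof. \qed

\medskip
Step 3 works equally for the entropies considered in \cite{GHJ26}. This justifies the comment on the exponent $q=2$ in the introduction.

\subsection{Proof of Theorem \ref{thm.deg}}

\emph{Step 1: A degenerate linear equation.} Let $a(x)=x_+$ for $x\le1/2$ and $a(x)=1$ for $x\ge1$, and let $a$ be smooth with values in $(0,1]$ for $x>0$. For $x,t>0$, set $s=\int_0^xa^{-1/2}dx'$ and $\xi=s/\sqrt t$, and let $\ell=s(\pi/2)$. With $k_0(\xi)=\int_\xi^\infty(\lambda-\xi)^4e^{-\lambda^2/4}d\lambda$, the function $t^2k_0(s/\sqrt t)$ solves the heat equation in $(s,t)$.

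Choose a smooth $k:[0,\infty)\to\C$ with $k=\xi^4$ on $[0,1]$, $k=k_0$ on $[2,\infty)$, and $k'\neq0$ on $[1,2]$. For this, take any real interpolation and add an imaginary part in $C_c^\infty(1,2)$ whose derivative is one at all critical points in $(1,2)$. Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $0<t\le T$ with $T$ small, define
\begin{align*}
  V=t^2\big(k(\xi)-\chi(\xi)k_0(2\ell/\sqrt t-\xi)\big)\ \mbox{ for }x>0,\qquad V=0\ \mbox{ for }x\le0,
\end{align*}
and $Z=\pa_xV$. Then $V=0$ on $\pa\Omega$. We claim that
\begin{align}\label{4.V}
  \pa_tV=a\pa_xZ-a'Z+\gamma Z,\qquad|\gamma|+x|\pa_x\gamma|+x|\pa_t\gamma|\le C\quad\mbox{for }x>0,
\end{align}
with a smooth complex function $\gamma$ that vanishes for $x\ge1$. For $\xi\le1$, we have $V=16x^2$ and take $\gamma=0$. For $\xi\ge2$, we have $\pa_tV=\pa_s^2V=a\pa_xZ+\frac12a'Z$ and take $\gamma=\frac32a'$. For $1\le\xi\le2$, we have $a=x=t\xi^2/4$. There, $\pa_tV/t$, $a\pa_xZ/t$, and $Z/t$ are smooth functions of $(\xi,t)\in[1,2]\times[0,T]$, and $Z/t=2k'(\xi)/\xi\neq0$ at $t=0$. So \eqref{4.V} defines $\gamma$ as a smooth function of $(\xi,t)$, which proves the claim.

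The same formulas show that $|Z|\le C\min\{a,t\}$ and $|\pa_xZ|\le C$. After multiplying $V$ by a small constant, we may assume that $|Z|\le a/2$.

\emph{Step 2: The solutions.} Let $\omega=e^{2\pi\ii/3}$, let $\eps>0$ be small, and recall \eqref{4.y}. For $\sigma\in\{0,1\}$, define
\begin{align*}
  u_j=\eps\big(a+\sigma\re(\omega^jZ)\big),\quad j=1,2,3,\qquad u_4=\frac14+\frac{y_1}{20},\qquad u_5=\frac14+\frac{y_0}{20}.
\end{align*}
These two functions are distinct, have bounded gradients, and have the same initial datum. The linear forms $S(u)=u_1+u_2+u_3$ and $\mathcal Z(u)=\frac23\sum_{j=1}^3\omega^{-j}u_j$ take on them the values $3\eps a$ and $\eps\sigma Z$. By \eqref{4.V}, for $j\le3$, we have $\pa_tu_j=\pa_xJ_j$ with
\begin{align*}
  J_j=\eps\sigma\re(\omega^j\pa_tV)=a\pa_xu_j+g_j\pa_xu_4,\qquad
  g_j=\frac{-a'u_j+\re(\omega^j\gamma\mathcal Z(u))}{\pa_xu_4},
\end{align*}
where $g_j:=0$ for $x\notin(0,1)$. The fluxes vanish on $\pa\Omega$.

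Since $(u_4,u_5)$ determines $(x,t)$, we may regard $g_j$ as a function of $u$ on the union of the two ranges. There, $|g_j|\le C_1u_j$ with $C_1$ independent of $\eps$, because $|\mathcal Z(u)|\le\eps a/2\le u_j$. The function $g_j$ is also Lipschitz continuous. Indeed, $(x,t)$ is a Lipschitz function of $(u_4,u_5)$ for $x$ near $[0,1]$, and the factor $1/x$ in the derivatives of $\gamma$ is compensated by $|\mathcal Z(u)|\le Cx$, used at the point with the smaller value of $x$. We extend $g_j$ to a Lipschitz function on $\overline\simplex$ and truncate it at the levels $\pm C_1\min\{u_j,(6\eps-S)_+\}$. This does not change its values on the ranges, where $u_j\le S\le3\eps$.

\emph{Step 3: The diffusion matrix.} Define $A^*$ by
\begin{align*}
  (A^*z)_j=\min\{S/(3\eps),1\}z_j+g_jz_4\ \mbox{ for }j\le3,\qquad(A^*z)_j=z_j\ \mbox{ for }j=4,5.
\end{align*}
Set $A=(1-\psi)I+\psi A^*$, where the cutoff $\psi(u_4,u_5)\in[0,1]$ equals one on $[1/5,3/10]^2$ and is supported in $[1/8,3/8]^2$. Then $A$ is Lipschitz continuous, and both functions from Step 2 are weak solutions.

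We have $A=I$ unless $S\le6\eps$ and $\psi\neq0$. In the latter region, $u_0\ge1/8$, and $\min\{S/(3\eps),1\}/u_j\ge1/(6\eps)$ for $j\le3$. With $z'=(z_1,z_2,z_3)$ and $z''=(z_4,z_5)$, we find there that
\begin{align*}
  z^Th''(u)A^*(u)z\ge\frac{|z'|^2}{6\eps}+|z''|^2-C|z'||z''|-C\eps|z''|^2,
\end{align*}
where $C$ is independent of $\eps$. Thus, (A2) holds for small $\eps$. \qed

\section{Examples}\label{sec.exam}

\subsection{Thin-film and Maxwell--Stefan systems}

The thin-film solar-cell model is given by $(A(u)z)_i=\sum_{j=0}^na_{ij}(u_jz_i-u_iz_j)$, with symmetric coefficients $0<a_*\le a_{ij}\le a^*$. The matrix $h''A$ is symmetric, and
\begin{align*}
  z^Th''(u)A(u)z=\frac12\sum_{i,j=0}^na_{ij}u_iu_j\Big(\frac{z_i}{u_i}-\frac{z_j}{u_j}\Big)^2.
\end{align*}
Hence $a_*h''\le h''A\le a^*h''$. The eigenvalues of $A$ lie in $[a_*,a^*]$, and by continuity, $\det A\ge a_*^n$ on $\overline\simplex$. The Maxwell--Stefan matrix with friction coefficients $a_{ij}$ is $A^{-1}$. It is smooth and invertible on $\overline\simplex$ and satisfies $h''A^{-1}\ge h''/a^*$.

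For both models and any $n$, every $\VMO$ state is therefore regular. In particular, every continuous datum $u^0:\overline\Omega\to\overline\simplex$, possibly with vanishing components, has exactly one weak solution for short times. It remains unique as long as it stays continuous.

\subsection{Degenerate tissue and population models}

The multiphase, tumor-growth, and modified Busenberg--Travis models of \cite[Sec.~4]{HeJu25} have polynomial diffusion matrices. In the parameter ranges for which (A2) holds, $h''A$ is bounded and uniformly positive definite. Since $\det h''(u)=1/(u_0\cdots u_n)$, the determinant of $A(u)$ is comparable to $u_0\cdots u_n$. The regular states are thus the strictly positive $\VMO$ functions. Theorem \ref{thm.main} gives uniqueness among all weak solutions, with no entropy inequality imposed on them.

\section{Extensions}\label{sec.ext}

\subsection{Other entropies}

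Section \ref{sec.uni} uses the entropy only through Lemma \ref{lem.ent}, and only four derivatives of $\eta$. Let $\simplex$ be any bounded convex domain, let $A$ be Lipschitz continuous, and let $\eta\in C^4(\R^n)$ be such that $\eta''$ and $\eta''A$ are positive definite on $\overline\simplex$. Then Lemma \ref{lem.ent} holds with $K=\overline\simplex$ by \eqref{2.chain}, as in case (II). Consequently, Theorem \ref{thm.main} and Corollary \ref{cor.serrin} remain valid. This covers bounded solutions of uniformly parabolic systems, with $\eta=|u|^2/2$, and the systems of \cite[Theorems 1 and 2]{GHJ26} without reactions.

\subsection{Loss of uniform coercivity}

The model $\pa_tu_i=\diver(d_i(u_0\na u_i-u_i\na u_0))$ violates (A2) and is excluded in \cite{HeJu25}. So are the systems for which one only has $z^Th''Az\ge c\sum_{i=1}^nu_i^{2s-2}z_i^2$ and $|A_{ij}(u)|\le Cu_j^{s-1}$ with $s>1$. In both situations, the entropy production still controls the square of the flux $J$. In the first model, it equals $\sum_{i=1}^n|J_i|^2/(d_iu_0u_i)$. This is enough if the strong solution is Lipschitz continuous.

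\begin{proposition}
Let (A1) and (A3)' hold, and let $h''(u)A(u)$ be positive definite for each $u\in\simplex$. Let $v$ be a weak solution that is Lipschitz continuous in $(x,t)$ and has values in a compact set $K\subset\simplex$. Let $u:\Omega_T\to\overline\simplex$ solve $\pa_tu=\diver J$ weakly with no-flux conditions, where $J\in L^2(\Omega_T)$ and $u(0)=v(0)$. Assume that:
\begin{itemize}
\item[(i)] $\chi(u)\in L^2(0,T;H^1(\Omega))$ for all $\chi\in C_c^\infty(\simplex)$, which defines $\na u$ on $\{u\in\simplex\}$, and $J=A(u)\na u$ on this set;
\item[(ii)] inequality \eqref{2.ei} holds for a.e.\ $t$, with $\eta=h$ and a function $\mathcal P\ge c|J|^2$ that equals $D(u,\na u)$ on $\{u\in\simplex\}$.
\end{itemize}
Then $u=v$.
\end{proposition}

\begin{proof}
Let $w=u-v$. Choose $\rho>0$ and $\chi\in C_c^\infty(\simplex;\R^n)$ such that $\chi$ is the identity near $K_\rho$, and set $\tilde u=\chi(u)$. Then $|u-\tilde u|\le C|w|^2$ and $\mathcal P\ge c|\na\tilde u|^2$. The test function $h'(v)$ in the equation for $u$ and assumption (ii) give
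\begin{align*}
  \int_\Omega h(u(t)|v(t))dx\le-\int_0^t\int_\Omega\big(\mathcal P-J:\na h'(v)+\pa_tv\cdot h''(v)w\big)dxds.
\end{align*}
In the last term, we replace $w$ by $\tilde u-v$, at the cost of $C|w|^2$, and insert the equation for $v$. The integrand becomes
\begin{align*}
  R=\mathcal P-J:\na h'(v)-A(v)\na v:\na\big(h''(v)(\tilde u-v)\big).
\end{align*}
Where $|w|\le\rho$, the computation in Lemma \ref{lem.rei} gives $R\ge-C|w|^2$. Elsewhere, Young's inequality gives $R\ge-C\ge-C\rho^{-2}|w|^2$. Since $h(u|v)\ge\frac12|w|^2$, Gronwall's lemma shows that $w=0$.
\end{proof}

\appendix
\section{Entropy estimates}\label{sec.app}

We prove Lemma \ref{lem.ent}. Approximating $u\in\overline\simplex$ from the interior, we deduce from (A2) that
\begin{align}\label{a.D}
  D(u,z)\ge c_A|z|^2\quad\mbox{if }z_i=0\mbox{ for all }i\in\{0,\ldots,n\}\mbox{ with }u_i=0.
\end{align}
For a weak solution, $\na u_i=0$ a.e.\ on $\{u_i=0\}$, and so $D(u,\na u)\ge c_A|\na u|^2$ a.e.

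\emph{Case (II).} Take $\eta=h$ and $\rho$ such that $K_{4\rho}\subset\simplex$. The lower bound in \eqref{2.quad} follows from $h''\ge I$. The upper bounds follow from the regularity on $K_{4\rho}$ if $|u-b|\le\rho$, and from boundedness otherwise. Part (b) is \eqref{1.ei}. For (c), we apply \eqref{2.chain} to $\eta(v|b)$ with $\phi=e^{-|y-x|/r}$. Since $|\na\phi|\le\phi/r$ and $|\eta'(v)-\eta'(b)|\le C|v-b|$, Young's inequality gives
\begin{align}\label{a.loc}
  \int_\Omega\eta(v|b)d\mu_{x,r}\Big|_{t_0}^t+c\int_{t_0}^t\|\na v\|_{x,r}^2ds\le\frac C{r^2}\int_{t_0}^t\|v-b\|_{x,r}^2ds.
\end{align}
Then \eqref{2.loc} follows from \eqref{2.quad} and Gronwall's lemma.

\emph{Case (I). Step 1: Structure of $A$ at the boundary.} Let $i\in\{0,\ldots,n\}$. We multiply the inequality in (A2) by $u_i$ and approach the relative interior of the face $\{u_i=0\}$. This gives $z_i(A(u)z)_i\ge0$ for all $z$, and by continuity, this holds on the whole face. Therefore, $(A(u)z)_i=a_i(u)z_i$ on the face, with a continuous function $a_i\ge0$. If $a_i(u)=0$, then $A(u)$ is not surjective. We extend $a_i$ to $\overline\simplex$ by composing it with the map that transfers the mass $u_i$ to another fixed component. By (A3),
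\begin{align}\label{a.str}
  |(A(u)z)_i-a_i(u)z_i|\le Cu_i|z|\quad\mbox{for }u\in\overline\simplex,\ i=0,\ldots,n.
\end{align}

\emph{Step 2: The entropy.} Choose $\rho>0$ and $\chi\in C_c^\infty(\R^n;[0,1])$ such that $\chi=1$ near $K_{4\rho}$ and $\det A\neq0$ on $K'=\overline\simplex\cap\operatorname{supp}\chi$. By Step 1 and compactness, $a_i+u_i\ge c$ on $K'$. For $0\le\kappa\le\delta\le1$, set
\begin{align*}
  h_\kappa(u)=\sum_{i=0}^n(u_i+\kappa)(\log(u_i+\kappa)-1),\qquad\eta_\kappa=\chi h_\delta+(1-\chi)h_\kappa.
\end{align*}
We will fix a small $\delta>0$ and take $\eta=\eta_0$. For $\kappa>0$, we introduce
\begin{align*}
  \lambda_i=\frac\chi{u_i+\delta}+\frac{1-\chi}{u_i+\kappa},\qquad
  \mathcal N(z)^2=\sum_{i=0}^n\lambda_iz_i^2,\qquad\mathcal Q(z)=\sum_{i=0}^n\lambda_iz_i(Az)_i.
\end{align*}
In this step, the constants are independent of $\delta$ and $\kappa$. Since $\lambda_i\ge1/2$ and $\lambda_iu_i\le1$, estimate \eqref{a.str} implies that
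\begin{align}\label{a.Q}
  \mathcal N(Az)\le C\mathcal N(z),\qquad\Big|\mathcal Q(z)-\sum_{i=0}^n\lambda_ia_iz_i^2\Big|\le C|z|^2.
\end{align}
We have $|h_\delta-h_\kappa|\le C\sqrt\delta$ and $0\le\log\frac{u_i+\delta}{u_i+\kappa}\le(\frac\delta{u_i+\kappa})^{1/2}$. Moreover, $|\chi'|\le C\sqrt{1-\chi}$, because $1-\chi$ is nonnegative with bounded second derivatives. Differentiating $\eta_\kappa=h_\kappa+\chi(h_\delta-h_\kappa)$ twice, we therefore obtain
\begin{align}\label{a.err}
  \Big|z^T\eta_\kappa''y-\sum_{i=0}^n\lambda_iz_iy_i\Big|\le C\sqrt\delta\,\mathcal N(z)\mathcal N(y).
\end{align}

On $K'$, the bound $a_i+u_i\ge c$ and \eqref{a.Q} give $c\mathcal N(z)^2\le\mathcal Q(z)+C|z|^2$. We claim that also $\mathcal Q(z)\ge\frac12c_A|z|^2$ on $K'$ if $\delta$ is small. Otherwise, there are sequences $0<\kappa_m\le\delta_m\to0$, $u^m\to u$ in $K'$, and unit vectors $z^m\to z$ with $\mathcal Q(z^m)<c_A/2$. Then $\mathcal N(z^m)$ is bounded. If $u_i=0$, then $\lambda_i\to\infty$, so $z_i=0$, and by \eqref{a.str}, the $i$th term of $\mathcal Q(z^m)$ is at least $-C|z_i^m|\to0$. The other terms converge to those of $D(u,z)$. This contradicts \eqref{a.D}.

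The two bounds together give $\mathcal Q\ge c\mathcal N^2$ on $K'$. By \eqref{a.Q} and \eqref{a.err}, we can now fix $\delta$ such that for all $0<\kappa\le\delta$,
\begin{align}\label{a.coer}
  z^T\eta_\kappa''z\ge\tfrac14|z|^2\ \mbox{ on }\overline\simplex,\qquad
  z^T\eta_\kappa''Az\ge c\mathcal N(z)^2\ \mbox{ on }K'.
\end{align}
Since $\eta_\kappa=h_\delta$ near $K_{4\rho}$ and $\eta_\kappa\to\eta$ uniformly as $\kappa\to0$, part (a) follows as in case (II).

\emph{Step 3: The limit $\kappa\to0$.} Outside $K'$, we have $z^T\eta_\kappa''Az=\mathcal Q(z)$. Hence, by \eqref{a.Q} and \eqref{a.coer}, there is $C_0$, independent of $\kappa$, such that
\begin{align}\label{a.low}
  \sum_{i=0}^n\lambda_ia_iz_i^2+|z|^2\le C\big(z^T\eta_\kappa''Az+C_0|z|^2\big)\quad\mbox{on }\overline\simplex.
\end{align}
For a weak solution $u$, let $\mathcal P_\kappa=\na u:\eta_\kappa''(u)A(u)\na u\ge-C_0|\na u|^2$ and $\mathcal P=\liminf_{\kappa\to0}\mathcal P_\kappa$, taken along a sequence. Where $u\notin K'$, we have $\mathcal P=D(u,\na u)$ a.e. Thus $\mathcal P\ge c|\na u|^2$ a.e., by \eqref{a.D} and \eqref{a.coer}. The chain rule for $\eta_\kappa(u)$ and Fatou's lemma prove (b).

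For (c), we write $\eta_\kappa'\cdot y=\sum_{i=0}^nl_iy_i+(h_\delta-h_\kappa)\chi'\cdot y$, where
\begin{align*}
  l_i=\chi\log(u_i+\delta)+(1-\chi)\log(u_i+\kappa),\qquad|l_i|\le C\sqrt{\lambda_i}.
\end{align*}
By \eqref{a.str}, $|\eta_\kappa'\cdot Az|^2$ is bounded by a multiple of the left-hand side of \eqref{a.low}. It follows for $b\in K_{3\rho}$ that
\begin{align*}
  |(\eta_\kappa'(u)-\eta'(b))\cdot A(u)z|^2\le C|u-b|^2\big(z^T\eta_\kappa''(u)A(u)z+C_0|z|^2\big).
\end{align*}
Here, we used the preceding bound if $|u-b|>\rho$, and the smoothness of $\eta_\kappa=h_\delta$ on $K_{4\rho}$ otherwise. We apply \eqref{2.chain} to $\eta_\kappa(u|b)$ with the weight $e^{-|y-x|/r}$. By Young's inequality, for any $\beta\in(0,1)$,
\begin{align*}
  \int_\Omega\eta_\kappa(u|b)d\mu_{x,r}\Big|_{t_0}^t
  &+\int_{t_0}^t\int_\Omega\big((1-\beta)\mathcal P_\kappa-\beta C_0|\na u|^2\big)d\mu_{x,r}ds \\
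  &\le\frac{C(\beta)}{r^2}\int_{t_0}^t\|u-b\|_{x,r}^2ds.
\end{align*}
We let $\kappa\to0$, using Fatou's lemma, and choose $\beta$ small. This gives \eqref{a.loc} for every weak solution, and hence (c). \qed

\end{document}
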